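\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\KQ}{\mathsf{KQ}}
\newcommand{\kq}{\mathsf{kq}}
\newcommand{\KGL}{\mathsf{KGL}}
\newcommand{\kgl}{\mathsf{kgl}}
\newcommand{\KW}{\mathsf{KW}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\MZ}{\mathsf{M}\Z}
\newcommand{\cMZ}{\widetilde{\mathsf{M}}\Z}
\newcommand{\KMW}{\mathbf{K}^{\mathsf{MW}}}
\newcommand{\KM}{\mathbf{K}^{\mathsf{M}}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\h}{\mathsf{h}}
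\newcommand{\f}{\mathsf{f}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\vf}{\tilde{\mathsf{f}}}
\newcommand{\vs}{\tilde{\mathsf{s}}}
\newcommand{\Forg}{\mathsf{Forg}}
\newcommand{\Hyp}{\mathsf{Hyp}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Char}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{An integral splitting of hermitian $K$-theory\\ over fields and Dedekind schemes}
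\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the filtration of the hermitian $K$-groups of any field by Bott periods splits,
integrally and naturally, in every stem not divisible by four.
In the remaining stems it splits if $-1$ is a sum of two squares, and there is no natural splitting over $\Q$.
For fields in which $-1$ is a sum of two squares, Milnor-Witt $K$-theory is therefore a natural direct summand
of hermitian $K$-theory in all degrees.
We express the hermitian $K$-groups of every field of characteristic $\neq2$ containing $\sqrt{-1}$
as direct sums of motivic and Milnor-Witt motivic cohomology groups,
and we split the Gersten complexes of arbitrary Dedekind schemes in stems not divisible by four.
\end{abstract}

\tableofcontents

\section{Introduction}

Hermitian $K$-theory is represented by a motivic spectrum $\KQ$ with a periodicity element $\alpha$ of bidegree $(8,4)$.
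Bachmann's computation of its very effective slices \cite{B1} relates hermitian $K$-groups to motivic and
Milnor-Witt motivic cohomology through the spectral sequence
\begin{equation}\label{eq:ss}
\pi_{\star}\vs_{\ast}\KQ\Longrightarrow\pi_{\star}\KQ .
\end{equation}
Kolderup, R\"ondigs and {\O}stv{\ae}r \cite{KRO} study \eqref{eq:ss} over Dedekind schemes.
They split it rationally, compute with it over $\Z$, and obtain for every field $F$ and $n\leq5$ an exact sequence
\begin{equation}\label{eq:kro}
0\to K^{\mathsf{MW}}_n(F)\xrightarrow{\mu_n}\GW^n_n(F)\to H^{n-4,n-2}(F)\to0 .
\end{equation}
This extends work of Asok-Fasel in degrees $n\leq3$ \cite{AF}.
Even when all its differentials are known, \eqref{eq:ss} leaves a number of extension problems that grows with the degree.

We show that the extensions between different Bott periods split, with one unavoidable kind of exception.
Let $\kq$ be the very effective cover of $\KQ$ and put $\B=\kq/\alpha$.
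In characteristic $\neq2$ the spectrum $\B$ consists of the three slices $\vs_0\KQ$, $\vs_1\KQ$, $\vs_2\KQ$.
Theorem~\ref{thm:main} gives, for \emph{every} field $F$ of characteristic $\neq2$ and every stem
$s\not\equiv0\bmod4$, an isomorphism
\begin{equation}\label{eq:split}
\pi_s\KQ(F)\cong\bigoplus_{q\in\Z}\pi_s\Sigma^{8q,4q}\B(F).
\end{equation}
No prime is inverted and no completion is taken.
The isomorphism is linear over Milnor-Witt $K$-theory and commutes with field extensions, transfers and residues.
There is a compatible decomposition in characteristic $2$.
For $s\equiv0\bmod4$ the splitting holds if $-1$ is a sum of two squares in $F$.
For such fields, \eqref{eq:kro} becomes a natural decomposition in all degrees (Theorem~\ref{thm:mu}),
which in characteristic $\neq2$ reads
\begin{equation}\label{eq:mu}
\GW^n_n(F)\cong K^{\mathsf{MW}}_n(F)\oplus\bigoplus_{q\geq1}\pi_{8q-n,4q-n}\B(F).
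\end{equation}
Some hypothesis is needed here: a linear retraction of $\mu_*$ forces $-1$ to be a sum of eight squares.

If $\Char F\neq2$ and $\sqrt{-1}\in F$, we also solve the extension problems inside $\B$.
Theorem~\ref{thm:formula} gives, for all $t$ and $w$, an isomorphism of abelian groups
\begin{equation}\label{eq:formula}
\KQ_{t,w}(F)\cong\bigoplus_{q\in\Z}
\Bigl(\widetilde H^{8q-t,4q-w}\oplus h^{8q+1-t,4q-w}\oplus h^{8q+2-t,4q+1-w}\oplus H^{8q+4-t,4q+2-w}\Bigr).
\end{equation}
For these fields this is an integral form of the Riemann-Roch isomorphism of \cite[Section 5]{KRO}.

Since \eqref{eq:split} commutes with residues, it splits the Gersten complexes of all Dedekind schemes in stems
$s\not\equiv0\bmod4$ (Theorem~\ref{thm:dedekind}).
Suppose that $2$ is invertible and that each residue field in codimension one has positive characteristic or contains $\sqrt{-1}$.
Then \eqref{eq:ss} collapses at its third page, whatever the function field may be.

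Three questions are not settled here.
We do not decide whether \eqref{eq:split} holds in stems $s\equiv0\bmod4$ for fields of level $4$ or $8$.
Outside the setting of \eqref{eq:formula} we do not determine the second differential or the extensions inside $\B$.
In residue characteristic $2$ we treat Gersten complexes but not \eqref{eq:ss} itself; see Remark~\ref{rem:char2}.

Our method is to divide $\kq$ by a substitute for the Bott element $\tau^j$.
The closest earlier work is due to Kahn \cite{Kahn1}, who used transfers from cyclotomic extensions to split
algebraic $K$-theory with finite coefficients for non-exceptional rings.
Playing divisible groups against bounded torsion is also the idea behind his degeneration theorem for fields
containing a separably closed field \cite{Kahn2}.
Motivic Bott elements are studied in \cite{BEO}, and \cite{BBX} describes completed stable stems in terms of Milnor-Witt $K$-theory.
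To reach all fields we twist by sign representations, starting from a map $S^\sigma\to\mathbb{G}_m$ of the kind used in \cite{BHS}.
Our passage from $\RR$ to $\Z[\frac12]$ follows the pattern of \cite{DwF,BO}.

\subsubsection*{Outline of the paper}

Section~\ref{sec:input} collects the known results we use.
Section~\ref{sec:bott} constructs Bott maps on the cyclotomic tower,
and Section~\ref{sec:degen} uses their cofibers to split off one period at a given prime.
Section~\ref{sec:fields} assembles the primes and proves \eqref{eq:split} and \eqref{eq:formula}.
Sections~\ref{sec:mw} and~\ref{sec:dedekind} treat Milnor-Witt $K$-theory and Dedekind schemes.

\subsubsection*{Notation}

We write $\pi_{t,w}=\pi_{s+(w)}$ with $s=t-w$, and call $s$ the stem.
For a motivic spectrum $\E$ and a field $F$ over its base, put $\pi_s\E(F)=\bigoplus_w\pi_{s+(w)}\E_F$.
We have $\KQ_{t,w}=\pi_{t,w}\KQ$ and $\GW^n_i=\pi_{i-2n,-n}\KQ$.
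The symbols $H^{a,b}$, $h^{a,b}$, $\widetilde H^{a,b}$ denote integral, mod $2$ and Milnor-Witt motivic cohomology,
represented by $\MZ$, $\MZ/2$, $\cMZ$.
We put $\rho=[-1]$ and $\h=2+\eta\rho$.
The trace form of $F[\sqrt{-1}]$ over $F$ is $\h$, so the kernel of restriction to $F[\sqrt{-1}]$ is killed by $\h$.

A field is \emph{exceptional} if it has characteristic zero and $-1$ lies in the image of its $2$-adic cyclotomic character.
A construction on the groups $\pi_s\E(F)$ is \emph{natural} if it commutes with the action of $K^{\mathsf{MW}}_*(F)$,
with field extensions, with transfers for finite separable extensions, and with residues of discrete valuations.

\section{Algebraic and hermitian $K$-theory}\label{sec:input}

We use the following results.

\begin{enumerate}
\item[(K1)]
The absolute ring spectrum $\KQ$ of \cite{CHN} represents symmetric Grothendieck-Witt theory on regular schemes
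and satisfies absolute purity. There is the Wood cofiber sequence
\[
\Sigma^{1,1}\KQ\xrightarrow{\eta}\KQ\xrightarrow{\Forg}\KGL\xrightarrow{\Hyp\circ\beta^{-1}}\Sigma^{2,1}\KQ ,
\]
with $\Forg(\alpha)=\beta^4$, $\Hyp\,\Forg=\h$, $\Forg\,\Hyp=1+\psi^{-1}$ and $\Hyp\,\psi^{-1}=\Hyp$.
Hence $\KQ[\frac12]\simeq\KGL[\frac12]^+\oplus\KW[\frac12]$, where $+$ denotes the part fixed by $\psi^{-1}$
and $\KW=\KQ[\eta^{-1}]$.
The group $\pi_{s+(w)}\KW(F)$ is the Witt group $\W(F)$ if $4\mid s$, or if $s$ is even and $\Char F=2$.
It is zero otherwise. See also \cite{9III} and \cite[Section 2]{KRO}.

\item[(K2)]
Over fields and Dedekind schemes, $\kgl$ commutes with base change and $\kgl/\beta\simeq\MZ$.
If $2$ is invertible, then $\kq$ commutes with base change, $\kq/\eta\simeq\kgl$, $\vs_3\KQ=0$,
and $\kq[\eta^{-1}]$ has homotopy sheaves $\W[\alpha,\eta^{\pm1}]$.
The slice $\s_q\kq$ is then a finite sum of spectra $\Sigma^{a,q}\MZ/2$ with $q\leq a<2q$,
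together with $\Sigma^{2q,q}\MZ$ if $q\geq0$ is even. In particular
\[
\s_1\kq=\Sigma^{1,1}\MZ/2,\qquad \s_2\kq=\Sigma^{2,2}\MZ/2\oplus\Sigma^{4,2}\MZ .
\]
See \cite{ARO,B2,B3} and \cite[Section 4]{KRO}.

\item[(K3)]
Over a field of characteristic $\neq2$, the spectrum $\B$ has a filtration with layers
\[
\MZ,\qquad \I,\qquad \Sigma\MZ/2,\qquad \Sigma^{2,1}\MZ/2,\qquad \Sigma^{4,2}\MZ ,
\]
listed from the top quotient downwards \cite[Theorems 16, 17]{B1}.
Here $\I$ is the homotopy module $I^{*+1}=\ker(\KMW\to\KM)$, which is killed by $\h$.
The first two layers form $\cMZ$, and $\pi_0\kq=\pi_0\cMZ=\KMW$.
We put $\sL=\fib(\B\to\cMZ)$.

\item[(K4)]
On smooth schemes over a field or Dedekind scheme with $\ell$ invertible,
the map from motivic to \'etale cohomology with coefficients $\Z/\ell^\nu(w)$ is bijective in degrees $\leq w$
and injective in degree $w+1$ \cite{Voe,Gei}.
For a field $k$ of characteristic $p$, the group $\pi_s\MZ_{(p)}(k)$ is a $\Q$-vector space for $s>0$
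and is torsion-free for $s=0$ \cite{GL}.

\item[(K5)]
Over $\Z[1/\ell]$ one has $\s_0\unit_{(\ell)}=\MZ_{(\ell)}$,
and each higher slice of $\unit_{(\ell)}$ is killed by a power of $\ell$ \cite[Theorem 2.12]{RSO}.
\end{enumerate}

The filtration in (K3) arises from effective covers and truncations, so it is a filtration by $\kq$-modules.
On the layers other than $\I$ the action is the usual one through $\MZ$,
because these layers are slices and the cofiber of $\unit\to\kq$ is $1$-effective.

Call a spectrum \emph{pure} if the purity transformation yields a localization sequence of homotopy groups
for every discrete valuation ring over its base.
Maps of pure spectra commute with residues.
Pure spectra are closed under colimits, (de)suspensions and smash products with finite \'etale schemes.
The spectrum $\MZ$ is pure \cite{Spi}, and so is $\kgl$, since its slice filtration increases in connectivity.
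Over $\Z[\frac12]$ the spectrum $\kq[\eta^{-1}]$ is pure by the localization sequence for Witt groups.
Since $\kq/\eta$ is pure as well, so is $\kq$.

\begin{lemma}\label{lem:real}
The following statements hold after $2$-completion.
\begin{enumerate}
\item $\pi_{t,w}\kq(\CC)=0$ for $t<0$.
\item $\pi_{t,-j}\kq(\RR)=0$ if $j\geq2$, $t\geq-3$ and $t+j\equiv3\bmod4$.
\item The map $\pi_{0,-4}\kq(\RR)\to\pi_{0,-4}\MZ(\CC)=\Z_2$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is read off from (K3).
So is the equality $\pi_{t,-j}\kq=\pi_{t,-j}\KQ=\GW^j_{t+2j}$ for $j\geq2$ and $t\geq-3$.
In positive degrees the $2$-adic groups $\GW^j_*(\RR)$ agree with their topological counterparts.
For $j=0$ this is the case of a point in \cite[Section 5]{KSW}, and the other shifts follow from the Wood sequence.
For $j\equiv0,1,2,3\bmod4$ these are the homotopy groups of $KO\oplus KO$, $\Sigma KO$, $KU$, $\Sigma^{-1}KO$.
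This gives (2). Part (3) holds because $\pi_8KO\to\pi_8KU$ is bijective.
\end{proof}

\begin{lemma}\label{lem:conv}
Let $\Phi$ be an exact functor from $\SH(\Z[\frac12])$ to spectra.
Suppose the spectra $\Phi(\Sigma^{0,w}\kq)$, $w\gg0$, are uniformly bounded below.
Then for each $w$ the connectivity of $\Phi(\Sigma^{0,w}\f_q\kq)$ tends to infinity with $q$.
\end{lemma}

\begin{proof}
There are cofiber sequences $\Sigma^{1,1}\f_{q-1}\kq\to\f_q\kq\to\Sigma^{2q,q}\kq/\eta$ for $q\geq1$.
So $\f_q\kq$ is a finite extension of spectra $\Sigma^{a,b}\kq$ with $a,b\geq q$.
\end{proof}

\section{Bott maps on the cyclotomic tower}\label{sec:bott}

In this section and the next we fix a prime $\ell$, work over $S=\Spec\Z[1/\ell]$, and localize all spectra at $\ell$. Put
\[
(\R,m,\lambda)=(\kq,4,\h)\ \text{ if }\ell=2,\qquad (\R,m,\lambda)=(\kgl^+,2,\ell)\ \text{ if $\ell$ is odd}.
\]

For odd $\ell$ let $S_n=\Spec\Z[1/\ell,\mu_{\ell^n}]$.
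For $\ell=2$ let $S_n'=\Spec\Z[\frac12,\mu_{2^{n+2}}]$, and let $S_n$ be its quotient by complex conjugation.
The Galois group $\Gamma$ of the tower $(S_n)$ is procyclic.
It is generated by the class $\gamma$ of an integer $g>1$, and we take $g=5$ if $\ell=2$.
Let $A$ be the colimit of the self-dual spectra $\Sigma^\infty S_{n+}$ along the duals of the projections. Then
\[
\pi_s(A\wedge\E)(F)=\pi_s\E(F_\infty):=\operatorname{colim}_n\pi_s\E(F\times_SS_n).
\]

For $\ell=2$ we also need four twisted spheres:
\[
P_1=\cofib(\unit\to\Sigma^\infty S'_{0+}),\quad P_0=\unit,\quad
P_{-1}=\fib(\Sigma^\infty S'_{0+}\to\unit),\quad P_{-2}=P_{-1}\wedge P_{-1}.
\]
Each becomes equivalent to $\unit$ after adjoining $\sqrt{-1}$.
Given $j\geq1$, let $r\in\{1,0,-1,-2\}$ satisfy $j+r\equiv0\bmod4$.
For odd $\ell$ we always take $r=0$. Define
\[
T^0_j=\fib(\gamma-g^j\colon A\to A),\qquad T_j=T_j^0\wedge P_r,\qquad \Theta_j=\Sigma^{0,-j}T_j .
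\]
These spectra are rationally trivial.
The spectrum $T_j$ has a finite skeletal filtration with cells $\Sigma^dA$ and $\Sigma^dA\wedge S'_{0+}$, where
\begin{equation}\label{eq:cells}
\min(r,0)-1\leq d\leq\max(r,0).
\end{equation}

With coefficients $\Z/\ell^\nu$, the \'etale realization of $A$ is the module of continuous functions on $\Gamma$.
We normalize the action of $\gamma$ on $A$ so that it realizes to the Galois action.
On this module $\gamma-g^j$ is surjective with kernel free of rank one.
The spectrum $P_r$ realizes to the $r$-th power of the quadratic character of $S_0'$.
Hence $T_j$ realizes to $\mu_{\ell^\nu}^{\otimes j}$ in degree zero, compatibly in $\nu$.

We call $\theta\colon\Theta_j\to\R$ a \emph{Bott map} if the induced map $T_j\to\Sigma^{0,j}\MZ/\ell$ realizes to an isomorphism.
This can be tested at one geometric point.
To construct Bott maps for $\ell=2$ we compare $S$ with $\RR$. For $X,\E\in\SH(S)$ put
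\[
\Phi_X(\E)=\fib\bigl(\map_S(X,\E)\to\map_\RR(X_\RR,\E_\RR)\bigr)^\wedge_2 .
\]

\begin{lemma}\label{lem:rel}
Let $\ell=2$, let $w\geq1$, and let $X$ be one of $S_{n+}$, $S'_{n+}$, $T_j$.
Then $\Phi_X(\Sigma^{0,w}\kq)$ is $(-1)$-connective, and its group $\pi_{-1}$ injects into the corresponding group
for $2$-adic \'etale cohomology.
\end{lemma}

\begin{proof}
We have $H^*_\et(S,\Z/2)=\FF_2[\rho,\epsilon]/(\epsilon^2,\epsilon\rho)$, with $\epsilon$ the class of $2$.
So the cohomology of $S$ relative to $\RR$ is concentrated in degree one,
for $\Z/2$ and hence for all iterated extensions of $\Z/2$.
This covers the realizations of all three kinds of $X$.
In particular, for $Z=S_n$ or $S_n'$ we get $H^a_\et(Z,\Z/2)\cong H^a_\et(Z_\RR,\Z/2)$ when $a\geq2$.

By (K4), $h^{w+1,w}(Z)$ therefore injects into $H^{w+1}_\et(Z_\RR,\Z/2)$.
The injection factors through $h^{w+1,w}(Z_\RR)=0$.
So for both $Z$ and $Z_\RR$, mod $2$ motivic cohomology of weight $w$ is \'etale cohomology truncated above degree $w$.
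The relative motivic and \'etale theories thus agree on $Z$.
By limits and extensions they agree on $T_j$.
Hence $\Phi_X(\Sigma^{0,w}\MZ)$ is $(-1)$-connective and coincides with its \'etale analogue.

It remains to see that $\Phi_X(\Sigma^{0,w}\f_1\kq)$ is connective.
By (K2) this holds for each slice of $\f_1\kq$, so it suffices to verify the hypothesis of Lemma~\ref{lem:conv}.
We may do so modulo $2$ for $X=Z_+$, provided the bound is independent of $n$.
Let $L$ be the function field of $Z$.
Localization reduces us to $L$ relative to $L\otimes\RR$, and to finite fields.
Over these fields $\kq$ has a filtration of increasing connectivity
whose layers are the $\Sigma^{8q,4q}$-suspensions, $q\geq0$, of those in (K3).
The mod $2$ motivic cohomology groups in question vanish above degree three.
The layers $\I$ contribute nothing for $w\geq3$, because for $e\geq3$ we have $I^e(L)\cong I^e(L\otimes\RR)$
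and $I^e$ vanishes on finite fields.
\end{proof}

\begin{proposition}\label{prop:bott}
For every $j\geq1$ there is a Bott map $\theta\colon\Theta_j\to\R$ over $S$.
\end{proposition}

\begin{proof}
As $T_j$ is torsion, we may complete all targets at $\ell$.

Let $\ell$ be odd. The cells of $T_j$ have dimensions $-1$ and $0$.
By (K4), the tautological $\ell$-adic \'etale class therefore lifts to a map $T_j\to\Sigma^{0,j}\MZ$.
The slice tower of $\R$ converges by connectivity,
and the obstructions to lifting through it lie in $[T_j,\Sigma^{2q+1,j+q}\MZ]$ for $q\geq2$.
They vanish because $S_n$ has no $\ell$-adic motivic cohomology above degree two.

Let $\ell=2$. We first work over $\RR$, where the tower $(S_n)$ splits.
There $T^0_j$ is a constant spectrum which is $2$-adically a sphere.
So we need maps $P_r\to\Sigma^{0,j}\kq^\wedge_2$ whose \'etale realization has odd degree.
\begin{itemize}
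\item For $j=4$, use Lemma~\ref{lem:real}(3).
\item For $j=1$, the class $\rho\colon\Sigma^{-1}\unit\to\Sigma^{0,1}\kq^\wedge_2$ vanishes over $\CC$ by Lemma~\ref{lem:real}(1),
so it extends to $P_{-1}$. The extension has odd degree because $\rho\neq0$ in $H^1_\et(\RR,\Z/2)$.
\item Products of these two maps settle all $j\not\equiv3\bmod4$.
They also give classes of odd degree in $\pi_{0,-j}\kq^\wedge_2(\CC)$ for every $j$.
\item For $j\equiv3\bmod4$, view such a class as a map from $\Sigma^\infty\Spec\CC_+$.
It extends to $P_1$ because $\pi_{0,-j}\kq^\wedge_2(\RR)=0$ by Lemma~\ref{lem:real}(2).
\end{itemize}
The obstruction to extending the resulting map from $\RR$ to $S$ lies in $\pi_{-1}\Phi_{T_j}(\Sigma^{0,j}\kq)$.
By Lemma~\ref{lem:rel} it is detected in \'etale cohomology.
There it vanishes because $H^0_\et(S,\Z_2)\to H^0_\et(\RR,\Z_2)$ is surjective.
\end{proof}

We fix a Bott map for each $j$. For $r<0$ the lowest cells of $\Theta_j$ need separate attention.

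\begin{lemma}\label{lem:lowcells}
Let $\ell=2$ and $j\geq2$, and let $F$ be a field over $S$.
\begin{enumerate}
\item If $r=-1$, then $\theta$ induces the zero map $\pi_{j-2}(\Theta_j\wedge\kq)(F)\to\pi_{j-2}\kq(F)$.
\item If $r=-2$, then over $S$ the map $\theta$ factors through the cofiber $\Theta'$ of the bottom cell $\Sigma^{-3,-j}A\to\Theta_j$.
If $F$ is not exceptional, the induced map $\pi_{j-2}(\Theta'\wedge\kq)(F)\to\pi_{j-2}\kq(F)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Z=S_n$ or $S_n'$ the groups $\pi_{s+(w)}\kq(Z)$ are finitely generated $\Z_{(2)}$-modules.
Indeed, this holds for $\kgl$ and $\kq[\eta^{-1}]$ by finite generation of the motivic cohomology and the Witt groups of number rings.
For fixed $s$ and $w\gg0$ the groups of $\kq$ and $\kq[\eta^{-1}]$ agree,
and the Wood sequence allows descending induction on $w$.
Lemma~\ref{lem:rel} now gives
\[
\pi_{t,-j}\kq(Z)\otimes\Z_2\cong\pi_{t,-j}\kq^\wedge_2(Z_\RR)\qquad(t\leq-2).
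\]

In case (1) the source is generated by the images of the cells $\Sigma^{-2,-j}S_{n+}$.
The restriction of $\theta$ to such a cell lies in $\pi_{-2,-j}\kq(S_n)$, which is zero by Lemma~\ref{lem:real}(2).

In case (2) the same lemma gives $\pi_{-3,-j}\kq(S_n)=0$.
The transfers between the groups $\pi_{-2,-j}\kq(S_n)$ are surjective, as they are over $\RR$.
The Milnor sequence yields $[\Sigma^{-3,-j}A,\kq]=0$, whence the factorization.
The source of the map in (2) is generated by the images of cells $\Sigma^{-2,-j}S_{n+}$ and $\Sigma^{-2,-j}S'_{n+}$ with $n$ large.
We have $\pi_{-2,-j}\kq(S_n')=0$ by Lemma~\ref{lem:real}(1).
If $F$ is not exceptional, then $F\times_SS_n'\to F\times_SS_n$ has a section for large $n$.
So all these cells map trivially to $\kq$ over $F$.
\end{proof}

\section{Integral degeneration at a prime}\label{sec:degen}

We keep the notation of Section~\ref{sec:bott} and fix $j$. For an $\R$-module $\E$ put
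\[
\ol\E=\cofib(\theta_\E\colon\Theta_j\wedge\E\to\E).
\]
This is an exact functor of $\E$ which preserves purity.
A group with an action of $\lambda$ is \emph{bounded} if a power of $\lambda$ kills it,
and \emph{rational} if $\lambda$ acts bijectively.
Every $\lambda$-linear map from a rational group to a bounded group is zero.
An \emph{isogeny} is a map with bounded kernel and cokernel.
Unless stated otherwise, homotopy groups in this section are evaluated on a field $F$ over $S$.

The idea is that in one stem, passing to $\ol\R$ makes the top period rational and leaves the later periods unchanged.
The Chern character, which splits the filtration up to isogeny, then produces a true splitting.

\begin{lemma}\label{lem:BL}
The group $\pi_a\ol{\MZ}$ is rational for $a\geq j$.
The torsion subgroup of $\pi_{j-1}\ol{\MZ}$ is killed by $2$, and it is zero if $r\leq0$ or $\sqrt{-1}\in F$.
\end{lemma}

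\begin{proof}
Put $\Lambda=\Q_\ell/\Z_\ell$, and let $\sN$ be the cofiber of the map from $\mathsf{M}\Lambda$ to the \'etale cohomology spectrum.
By (K4), $\pi_a\sN$ vanishes on all fields for $a\geq0$.
A Bott map acts bijectively on \'etale cohomology, so
\[
\pi_a\ol{\mathsf{M}\Lambda}\cong\pi_{a+1}\ol\sN\cong\pi_a(\Theta_j\wedge\sN)\qquad(a\geq0).
\]
By \eqref{eq:cells} this group vanishes for $a\geq j$, unless $a=j$ and $r=1$.
In that case it lies in the kernel of $\pi_{-1}\sN(F_\infty)\to\pi_{-1}\sN(F_\infty[\sqrt{-1}])$.
This kernel is killed by $2$, and is zero if $\sqrt{-1}\in F$.
Now use the cofiber sequence $\ol{\MZ}\to\mathsf{M}\Q\to\ol{\mathsf{M}\Lambda}$.
\end{proof}

Consider the cofiber sequence
\begin{equation}\label{eq:CRQ}
\sC=\Sigma^{2m,m}\R\to\R\to\sQ
\end{equation}
given by multiplication with $\alpha$ if $\ell=2$, and with $\beta^2$ otherwise.
Thus $\sQ=\B$ or $\sQ=\MZ$, respectively.

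\begin{lemma}\label{lem:top}
Let $s=j+m-2$. Then $\pi_{s+1}\ol\sQ$ is rational.
Moreover, the image of $\pi_s\sQ$ lies in a rational subgroup $U\subset\pi_s\ol\sQ$ with bounded quotient.
\end{lemma}

\begin{proof}
For odd $\ell$ this is Lemma~\ref{lem:BL}. Let $\ell=2$, so that $s=j+2$.

Consider the following property of a module $\E$: the groups $\pi_a\ol\E$ are rational for $a\geq s$,
and the $\lambda$-power torsion in $\pi_{s-1}\ol\E$ is bounded.
Equivalently, the cofiber of $\ol\E\to\ol\E[\lambda^{-1}]$ has trivial homotopy in stems $>s$ and bounded homotopy in stem $s$.
So the property is closed under extensions.
By Lemma~\ref{lem:BL} it holds for $\Sigma^{a+(w)}\MZ$ with $a\leq2$. By (K3) it holds for $\sL$.

Let $M$ be a homotopy module. By \eqref{eq:cells}, $\pi_a\ol M=0$ for $a>s$,
and $\pi_s\ol M$ lies in the kernel of $M(F_\infty)\to M(F_\infty[\sqrt{-1}])$, which is bounded.
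All homotopy groups of $\ol\I$ are bounded.
Hence $\pi_a\ol{\cMZ}$ is rational for $a>s$, and
\[
\pi_s\ol{\cMZ}=\pi_s\ol\I\oplus U_0
\]
with $U_0$ rational.
The map to $\pi_s\ol{\KMW}$ kills $U_0$.
It is injective on $\pi_s\ol\I$ because $\pi_{s+1}\ol{\KM}=0$.
So $U_0$ is its kernel. Since $\pi_s\KMW=0$, the group $U_0$ contains the image of $\pi_s\cMZ$.

Finally use $\ol\sL\to\ol\B\to\ol{\cMZ}$.
The five lemma shows that $\pi_{s+1}\ol\B$ is rational.
Let $U\subset\pi_s\ol\B$ be the preimage of $U_0$.
The image of $U_0$ in $\pi_{s-1}\ol\sL$ is $\lambda$-divisible with bounded torsion, hence rational.
Therefore $U$ is rational.
\end{proof}

\begin{lemma}\label{lem:chern}
For each even $q\geq2$ there is a map $c_q\colon\R\to\Sigma^{2q,q}\MZ$ over $S$
which is rationally a nonzero multiple of the $q$-th component of the Chern character and satisfies
\[
c_q\circ\theta_\R=\theta_{\Sigma^{2q,q}\MZ}\circ(\Theta_j\wedge c_q).
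\]
The same $c_q$ can be used for finitely many values of $j$.
\end{lemma}

\begin{proof}
For even $p\geq0$ define $b_p\in\pi_{2p,p}\R$ as follows.
If $\ell$ is odd, put $b_p=\beta^p$. If $\ell=2$, put $b_0=1$ and $b_p=\Hyp(\beta^p)$ for $p>0$.
By (K2) and (K5), each slice of the cofiber of $(b_p)\colon\bigoplus_p\Sigma^{2p,p}\unit\to\R$ is killed by a power of $\ell$.
Maps from $(w+1)$-effective spectra to $\Sigma^{a,w}\MZ$ vanish. So for effective $X$ the restriction
\[
[X\wedge\R,\Sigma^{a,w}\MZ]\to\prod_p[\Sigma^{2p,p}X,\Sigma^{a,w}\MZ]
\]
is an isogeny, and almost all factors are zero.
Taking $X=\unit$, we find $c_q$ such that $c_qb_q$ is a nonzero integer $N$ and $c_qb_p=0$ for $p\neq q$.

Now take $X=T_j$, and let $\delta$ be the difference of the two sides of the asserted equation.
The restriction of $\delta$ along $b_q$ vanishes.
Indeed, a map $\R\to\MZ$ is determined by its value on $1$,
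so $x\mapsto c_q(b_qx)$ is $N$ times the canonical map.
The other restrictions lie in the groups $[T_j,\Sigma^{2e,j+e}\MZ]$ with $|e|\geq2$.
The $\ell$-adic motivic cohomology groups of $S_n$ and $S_n'$ are compact, vanish in negative degrees,
and are killed by $2$ in degrees $\geq3$.
The cells of $T_j$ have dimensions between $-3$ and $1$, so the groups in question are bounded.
Thus $\delta$ has finite order, and we replace $c_q$ by a multiple.
\end{proof}

Fix an even $q_0\geq2$, and let $\D$ be the sum of the spectra $\Sigma^{2q,q}\MZ$ over even $q\geq q_0$.
By connectivity it is also their product.
Lemma~\ref{lem:chern} gives $c\colon\R\to\D$.
We choose, once and for all over $S$, an induced map of cofibers $\chi\colon\ol\R\to\ol\D$. Put
\[
V=\bigcap_{N\geq0}\lambda^N\ker(\chi\colon\pi_s\ol\R\to\pi_s\ol\D).
\]
Since $\chi$ is a map of pure spectra over $S$, the subgroup $V$ is natural in $F$.

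\begin{lemma}\label{lem:V}
Let $\sC'\to\R\to\sQ'$ be a cofiber sequence of $\R$-modules over $F$
such that $c\colon\sC'\to\D$ induces an isogeny on every homotopy module.
Let $U\subset\pi_s\ol{\sQ'}$ be a rational subgroup with bounded quotient.
Then $V$ maps isomorphically onto $U$.
If $\pi_{s+1}\ol{\sQ'}$ is rational, the preimage of $U$ in $\pi_s\ol\R$ is $\pi_s\ol{\sC'}\oplus V$.
\end{lemma}

\begin{proof}
By the cell structure of $\Theta_j$ and the five lemma modulo bounded groups,
$\ol{\sC'}\to\ol\R\to\ol\D$ is an isogeny in every stem.
Hence the connecting maps $\pi_{a+1}\ol{\sQ'}\to\pi_a\ol{\sC'}$ have bounded image,
and $\ker\chi\to\pi_s\ol{\sQ'}$ is an isogeny.
Its image contains $U$. Let $K\subset\ker\chi$ be the preimage of $U$, and let $\lambda^N$ kill the kernel of $K\to U$.
Then $\lambda^NK\to U$ is bijective, and $\lambda^NK=V$.
If $\pi_{s+1}\ol{\sQ'}$ is rational, the connecting map into $\pi_s\ol{\sC'}$ is zero, which gives the last claim.
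\end{proof}

The hypothesis on $c$ holds for \eqref{eq:CRQ} with $q_0=m$.
Indeed, the layers of $\sC$ are the summands of $\D$ together with layers killed by $\lambda$,
and finitely many of them contribute to a given stem.
The map $c_q$ vanishes on $(q+1)$-effective spectra and has nonzero degree on the layer $\Sigma^{2q,q}\MZ$.

\begin{proposition}\label{prop:local}
For every $s$ and every field $F$ of characteristic $\neq\ell$, the sequence
\[
0\to\pi_s\sC(F)\to\pi_s\R(F)\to\pi_s\sQ(F)\to0
\]
is exact.
There is a natural submodule $G_s(F)\subset\pi_s\R(F)$ which maps onto $\pi_s\sQ(F)$
and whose rational Chern character vanishes in degrees $\geq m$.
It maps isomorphically onto $\pi_s\sQ(F)$, except possibly when $\ell=2$, $s\equiv0\bmod4$ and $F$ is exceptional.
\end{proposition}

\begin{proof}
For $s<m$ take $G_s=\pi_s\R$. Let $s\geq m$ and put $j=s-m+2$.
By Lemmas~\ref{lem:top} and~\ref{lem:V}, the image of $\pi_s\R$ in $\pi_s\ol\R$ lies in $\pi_s\ol\sC\oplus V$.
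Projection gives a natural map
\[
\phi\colon\pi_s\R\to\pi_s\ol\sC
\]
whose restriction to $\pi_s\sC$ is the canonical map.
Since $U$ lifts to $V$, the composite $\pi_s\sQ\to\pi_{s-1}\sC\to\pi_{s-1}\ol\sC$ is zero.
By \eqref{eq:cells}, the spectrum $\Theta_j\wedge\sC$ is $(s+1+\min(r,0))$-connective.

Suppose $r\geq-1$. Then $\pi_{s-1}\sC\to\pi_{s-1}\ol\sC$ is injective.
The map $\pi_s\sC\to\pi_s\ol\sC$ is bijective, by connectivity if $r\geq0$ and by Lemma~\ref{lem:lowcells}(1) if $r=-1$.
So the sequence is exact and split by $\phi$, and we put $G_s=\ker\phi$.

There remains $r=-2$, that is, $\ell=2$ and $s\equiv0\bmod4$.
Exactness follows from exactness in the stems $s\pm1$.
Let $J\subset\pi_s\sC$ be the image of $\pi_s(\Theta'\wedge\sC)$.
As $\Theta'\wedge\sC$ is $s$-connective, we obtain a natural map
\[
\pi_s\R\xrightarrow{\phi}\pi_s\ol\sC\to\pi_s\cofib(\Theta'\wedge\sC\to\sC)=\pi_s\sC/J .
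\]
Its kernel $G_s$ maps onto $\pi_s\sQ$ with kernel $J$.
By Lemma~\ref{lem:lowcells}(2), $J=0$ for non-exceptional fields.
In general $J$ thus vanishes over $F[\sqrt{-1}]$, so it is killed by $\h$.

In all cases, inverting $\lambda$ kills $\Theta_j$ and $J$ and carries $G_s$ into the kernel of $c$.
This is the assertion on the Chern character.
\end{proof}

\section{Hermitian $K$-groups of fields}\label{sec:fields}

We now assemble the primes. Write $\omega\colon\KQ\to\KW$ for the canonical map and
\[
\ch\colon\KQ\to\KGL\to\KGL\otimes\Q=\bigoplus_e\Sigma^{2e,e}\mathsf{M}\Q
\]
for the Chern character. We refer to $e$ as the degree.
At the characteristic of a field these two maps detect everything.
The induction in the next proof is of the same kind as that in \cite[Proposition 4.6]{Ron}.

\begin{lemma}\label{lem:charp}
Let $k$ be a field of characteristic $p>0$, and localize at $p$.
\begin{enumerate}
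\item The group $\pi_s\KGL(k)$ is torsion-free.
It is the direct sum of $\beta^sK^{\mathsf M}_*(k)$, of degree $s$, and a $\Q$-vector space $V_s$, comprising the degrees $<s$.
\item Let $p=2$. There is an invertible class $a\in\pi_{4,2}\KQ(\FF_2)$ with $\Forg(a)=\beta^2$.
Put $M_s=a^{s/2}K^{\mathsf{MW}}_*(k)$ for even $s$, and $M_s=0$ for odd $s$.
Then $\pi_s\KQ(k)=M_s\oplus\Hyp(V_s)$, and $(\ch,\omega)$ is injective on this group.
\end{enumerate}
\end{lemma}

\begin{proof}
By (K4) the slice spectral sequence for $\KGL$ has a torsion-free first page, so it degenerates.
For an integer $u>1$ prime to $p$, the operator $\psi^u$ acts on $\beta^sK^{\mathsf M}_*(k)$ by a scalar.
This scalar is not an eigenvalue on the quotient, which is a $\Q$-vector space. This proves (1).

In characteristic $2$ the form $\langle1\rangle$ is skew-symmetric and defines $a$.
Its square has rank one, so it generates $\pi_{8,4}\KQ(\FF_2)=\Z\alpha$.
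By (K1), $\Forg$ identifies $\Hyp(V_s)$ with $V_s^+$.
The map $K^{\mathsf{MW}}_n(k)\to K^{\mathsf M}_n(k)\times\W(k)$ is injective \cite[Corollary 2.3.7]{Deg}.
So $(\ch,\omega)$ is injective on $M_s\oplus\Hyp(V_s)$, and it remains to show that this subgroup is everything.

It contains $\ker\eta=\Hyp(\pi_s\KGL)$.
Indeed, $\Hyp(\beta^sK^{\mathsf M}_*)$ equals $\h M_s$ for even $s$,
and equals $\Hyp\,\beta^{-1}\Forg(M_{s+1})=0$ for odd $s$.
In weights $w>s$ we have $\pi_{s+(w)}\KQ=\pi_{s+(w)}\KW$, and the claim follows from (K1).
Suppose it holds in weight $w+1$, and let $y$ have weight $w$.
Then $\eta y$ lies in $M_s\oplus\Hyp(V_s)$ and is killed by $\Forg$, so $\eta y\in\eta M_s$.
Hence $y\in M_s+\ker\eta$.
\end{proof}

In characteristic $\neq2$, let $\Fil^q\subset\pi_s\KQ(F)$ be the image of
$\pi_s\vf_{4q}\KQ(F)=\pi_s\Sigma^{8q,4q}\kq(F)$.

\begin{theorem}\label{thm:main}
Let $s\in\Z$. If $s\not\equiv0\bmod4$, let $F$ range over all fields.
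If $s\equiv0\bmod4$, let $F$ range over all non-exceptional fields.
There is a natural decomposition
\[
\pi_s\KQ(F)=\bigoplus_{q\in\Z}G^q_s(F).
\]
Naturality includes the residues of discrete valuations of any residue characteristic.
If $\Char F\neq2$, then
\[
\Fil^q=\bigoplus_{q'\geq q}G_s^{q'}(F)\qquad\text{and}\qquad G^q_s(F)\cong\pi_s\Sigma^{8q,4q}\B(F).
\]
After inverting $2$, all of this holds for all fields and all stems.
\end{theorem}

\begin{proof}
We construct the decomposition after inverting $2$ and after localizing at $2$.
In both cases $\ch(G^q_s)$ will lie in degrees $4q$ and $4q+2$.
Under the hypotheses $\pi_s\KW(F)\otimes\Q=0$, since non-exceptional fields have no orderings.
So the two decompositions agree rationally, and they glue.

\emph{Inverting $2$.}
We claim that $\pi_s\kgl[\frac12]^+\to\pi_s\MZ[\frac12]$ has a natural section on all fields,
with Chern character in degree zero.
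Put $N=2\prod_{i=1}^s(2^i-1)$.
After inverting $N$, the section is given by an eigenspace of $\psi^2$, because only the slices $0,\dots,s$ contribute.
At an odd prime $\ell\mid N$, use Proposition~\ref{prop:local} in characteristic $\neq\ell$
and Lemma~\ref{lem:charp}(1) in characteristic $\ell$.
In characteristic $\ell$ the image of the section consists of all classes whose Chern character has degree zero.
So the section also commutes with residues into such fields.
These finitely many local sections agree rationally and glue, proving the claim.

By periodicity, $\pi_s\KGL[\frac12]^+$ is naturally the direct sum of the groups $\pi_s\Sigma^{2e,e}\MZ[\frac12]$ with $e$ even.
Let $G^q_s[\frac12]$ consist of the summands $e=4q$ and $e=4q+2$, together with $\pi_s\KW[\frac12]$ if $s=4q$.
By (K1) and (K2) this has the stated properties.

\emph{Localizing at $2$.}
In characteristic $\neq2$ put $G^q_s=\alpha^qG_{s-4q}$, with $G_*$ as in Proposition~\ref{prop:local}.
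The filtration is exhaustive and $\Fil^q=0$ for $4q>s$, so that proposition gives the decomposition.
In characteristic $2$ put
\begin{equation}\label{eq:char2}
G^q_s=\{y:\ \ch(y)\text{ lies in degrees }4q,4q+2,\text{ and }\omega(y)=0\text{ unless }4q\leq s<4q+4\}.
\end{equation}
By Lemma~\ref{lem:charp}(2) this is a natural decomposition.

It remains to treat residues from characteristic $0$ to characteristic $2$.
Residues commute with $\ch$ and $\omega$.
So it suffices to see that in characteristic $0$ the elements of $G^q_s$ satisfy the conditions in \eqref{eq:char2}.
The condition on $\ch$ is part of Proposition~\ref{prop:local}.
If $s\neq4q$, then $\eta$ is nilpotent on $G^q_s\cong\pi_s\Sigma^{8q,4q}\B$ by (K3), so $\omega(G^q_s)=0$.
\end{proof}

The proof, with the exactness in Proposition~\ref{prop:local}, also shows that for all fields of characteristic $\neq2$ and all $s$,
\begin{equation}\label{eq:gr}
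\Fil^q\cong\pi_s\Sigma^{8q,4q}\kq(F),\qquad \Fil^q/\Fil^{q+1}\cong\pi_s\Sigma^{8q,4q}\B(F).
\end{equation}
In characteristic $2$ we define $\Fil^q=\bigoplus_{q'\geq q}G^{q'}_s$.
Fields of positive characteristic are not exceptional.
In characteristic zero, stems divisible by four also split for some exceptional fields, such as $\Q(\sqrt{-3})$.

\begin{proposition}\label{prop:level}
Let $k$ be a field of characteristic zero in which $-1$ is a sum of two squares.
Then the conclusion of Theorem~\ref{thm:main} holds in all stems for fields over $k$ and valuations trivial on $k$.
\end{proposition}

\begin{proof}
Only $\ell=2$ and $j\equiv2\bmod4$ need attention.
Let $Y$ be the affine conic $x^2+y^2=-1$ over $S=\Spec\Z[\frac12]$. Its generic fiber $Y_\Q$ has a $k$-point.
We construct a Bott map over $Y_\Q$ with $T=T_j^0$ in place of $T_j$.
As $j$ is even, $T$ realizes to $\mu_{2^\nu}^{\otimes j}$.
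By (K4) the tautological class lifts to $T\to\Sigma^{0,j}\MZ$ over $S$.

On $Y$ the unit $-1$ is the norm of a unit of $Y[\sqrt{-1}]\cong\mathbb{G}_m\times S_0'$.
So $\rho^2=0$ in $H^2_\et(Y,\Z/2)$.
This double cover has no mod $2$ cohomology above degree two,
so multiplication by $\rho$ is injective on $H^a_\et(Y,\Z/2)$ for $a\geq3$.
Hence these groups vanish. Likewise $H^a_\et(Y_\Q,\Z/2)=0$ for $a\geq4$.

Now lift through the slices of $\kq$, using (K2) and (K4).
The first obstruction comes from $H^2_\et(S,\Z/2)=\{0,\rho^2\}$, so it vanishes on $Y$.
The mod $2$ component of the second obstruction lies in $H^3_\et(Y,\Z/2)=0$.
All remaining obstructions have cohomological degree $\geq4$, and we restrict them to $Y_\Q$.
The function fields of the curves $Y_\Q\times_SS_n$ have $2$-cohomological dimension at most three.
So on these curves motivic and \'etale cohomology agree in weights $\geq3$, and the obstructions vanish.
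For the same reason $I^4=0$ on these curves, and (K3) shows that Lemma~\ref{lem:conv} applies to $\map_{Y_\Q}(T,-)$.
We obtain a Bott map over $Y_\Q$.

Lemma~\ref{lem:chern} holds over $Y_\Q$, because there $[T,\Sigma^{2e,j+e}\MZ]=0$ for $|e|\geq2$.
The case $r=0$ of Section~\ref{sec:degen} now applies to fields over $Y_\Q$.
These fields have no orderings, so the gluing in Theorem~\ref{thm:main} applies as well.
\end{proof}

We turn to the extensions inside $\B$.

\begin{theorem}\label{thm:formula}
Let $F$ be a field of characteristic $\neq2$ containing $\sqrt{-1}$.
Then the isomorphism \eqref{eq:formula} of abelian groups holds for all $t,w\in\Z$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} it suffices to show that $\pi_s\B$ is the direct sum of $\pi_s\cMZ$
and the groups $\pi_s$ of the three layers of $\sL$.
This is clear for $s\leq0$, so let $s\geq1$.
After inverting $2$ it was shown in the proof of Theorem~\ref{thm:main}.
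We now localize at $2$.
The section constructed in Step 2 has Chern character in degree zero, so the two splittings glue.
Over $F$ we have $\h=2$ and $T_j\simeq T_j^0$.

\emph{Step 1: the mod $2$ layers.}
Let $\E$ be a stage of the filtration (K3) whose top layer $\E'$ is $\Sigma\MZ/2$ or $\Sigma^{2,1}\MZ/2$.
The generator $x\in\pi_1\E'$ lifts to a class of order two in $\pi_1\E$.
In the first case this holds because $\pi_{1,0}\E=\KQ_{1,0}(F)=\Z/2\oplus F^\times/2$ surjects onto $\pi_{1,0}\E'$.
In the second case $\pi_1\E=\pi_1\E'$.

For $j\geq1$, the unit $\unit\to A$ gives the last of the maps
\[
\Sigma^{-1}\unit/2\to\Sigma^{-1}\unit/4\to\Sigma^{-1}\unit/(5^j-1)\to T_j ,
\]
and we choose the first two to have degree one on the top cell.
The composite is nonzero on mod $2$ homology in degree zero.
It has order two, because the first map does.
Lift our class to $\Sigma^{-1}\E/2$, and apply this composite followed by $\theta$.
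The result is a class of order two in $\pi_{j+1}\E$ which lifts $\tau^jx$.
The $K^{\mathsf{MW}}_*(F)$-module it generates is an $\FF_2$-vector space mapping onto $\pi_{j+1}\E'$.
So $\pi_s\E\to\pi_s\E'$ is split surjective for all $s$, and $\pi_s\sL$ is the direct sum of its layers.

\emph{Step 2: the top layer.}
It remains to show that $\pi_s\kq\to\pi_s\cMZ=\pi_s\MZ$ is split surjective.
First we claim that for every $j$ the sequence
\begin{equation}\label{eq:coinv}
0\to\pi_{j-1}(\Theta_j\wedge\I)\to\pi_{j-1}(\Theta_j\wedge\KMW)\to\pi_{j-1}(\Theta_j\wedge\KM)\to0
\end{equation}
is split exact.
Its terms are the cokernels of $\gamma-5^j$ on $I^{n+1}$, $K^{\mathsf{MW}}_n$ and $K^{\mathsf M}_n$ of $F_\infty$.
The Witt ring is killed by $2$, so $\gamma-5^j$ acts on it as $\gamma-1$.
Since $\Gamma$ has cohomological dimension one, the Milnor conjectures show that
every invariant class in $I^n/I^{n+1}(F_\infty)$ comes from $I^n(F)$.
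Hence $I^{n+1}(F_\infty)\to I^n(F_\infty)$ is injective on coinvariants.
This injection of $\FF_2$-vector spaces splits, and it factors through the middle term of \eqref{eq:coinv}.
The claim follows.

Choose $c\colon\kq\to\D$ with $q_0=2$, compatible with the Bott maps for $j=s$ and $j=s+1$.
Let $K\subset\pi_s\kq$ be its kernel, and put $\sC'=\fib(\kq\to\cMZ)$.
As for \eqref{eq:CRQ}, the map $\sC'\to\D$ is an isogeny on homotopy modules.
So $K\to\pi_s\MZ$ has bounded kernel.

To see that $K\to\pi_s\MZ$ is surjective, take $j=s$.
Lemma~\ref{lem:BL} gives $\pi_s\ol{\cMZ}=\pi_s\ol\I\oplus U$ with $U$ rational.
A retraction in \eqref{eq:coinv} gives a map
\[
\pi_s\ol{\cMZ}\to\pi_{s-1}(\Theta_s\wedge\KMW)\to\pi_{s-1}(\Theta_s\wedge\I).
\]
This map is injective on $\pi_s\ol\I$, and it kills both $U$ and the image of $\pi_s\cMZ$.
So each $z\in\pi_s\cMZ$ maps into $U$, and its image lifts to some $v\in V$ by Lemma~\ref{lem:V}.
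As $\Theta_s\wedge\sC'$ is $s$-connective, $\sC'\to\ol{\sC'}$ is injective on $\pi_{s-1}$ and surjective on $\pi_s$.
Hence $z$ has a lift $y\in\pi_s\kq$ which maps to $v$.
Since $\pi_s\D=\pi_s\ol\D$, we have $y\in K$.

Finally take $j=s+1$, and let $z\in\pi_s\MZ$ have finite order.
By Lemma~\ref{lem:BL}, $\pi_s(\Theta_j\wedge\MZ)$ maps onto the torsion subgroup of $\pi_s\MZ$ with divisible kernel.
So $z$ lifts to a class of the same order.
By \eqref{eq:coinv} this class lifts further to $\pi_s(\Theta_j\wedge\kq)=\pi_s(\Theta_j\wedge\KMW)$, again with the same order.
Its image in $\pi_s\kq$ lies in $K$, because $\pi_s(\Theta_j\wedge\D)=0$.
Thus the kernel of $K\to\pi_s\MZ$ is a pure subgroup of bounded exponent.
Such a subgroup is a direct summand, by the theorem of Pr\"ufer and Kulikov.
\end{proof}

\section{Milnor-Witt $K$-theory as a summand of hermitian $K$-theory}\label{sec:mw}

The map $\mu_*\colon K^{\mathsf{MW}}_*(F)\to\GW^*_*(F)$ is induced by the unit of $\KQ$ in stem zero.

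\begin{theorem}\label{thm:mu}
Let $F$ be a field.
\begin{enumerate}
\item On non-exceptional fields, $\mu_*$ has a natural retraction.
The same holds on the extensions of any fixed field in which $-1$ is a sum of two squares.
In these cases, if $\Char F\neq2$, the decomposition \eqref{eq:mu} holds for all $n$.
\item For every $F$ and $n$, the map $\mu_n$ is injective.
There is a homomorphism $\GW^n_n(F)\to K^{\mathsf{MW}}_n(F)$, functorial in $F$,
whose composite with $\mu_n$ is multiplication by $\h$.
\item If $\mu_*$ has a retraction over $F$ commuting with $\eta$, then $\{-1,-1,-1,-1\}=0$ in $K^{\mathsf M}_4(F)$.
In particular, $-1$ is then a sum of eight squares in $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
In stem zero, $\mu_*$ identifies $K^{\mathsf{MW}}_*(F)$ with $\Fil^0$, and $\Fil^1=0$.
In characteristic $\neq2$ this follows from \eqref{eq:gr} and (K3).
In characteristic $2$ it follows from Lemma~\ref{lem:charp}(2) and the description of $G^0_0[\frac12]$.
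Theorem~\ref{thm:main} and Proposition~\ref{prop:level} now give (1).

For the homomorphism in (2), restrict to $F[\sqrt{-1}]$, apply the retraction, and transfer back to $F$.
In characteristic $2$, multiply the retraction by $\h$ instead.

The image of $\{-1\}^4$ in $K_4(F)$ is zero, as it comes from the fourth power of the topological Hopf map.
By the Wood sequence, $\mu_4(\rho^4)$ is divisible by $\eta$.
A retraction as in (3) shows that $\rho^4$ is divisible by $\eta$ in $K^{\mathsf{MW}}_*(F)$, that is, $\{-1\}^4=0$.
Then $16\in I^5(F)$, so $16=0$ in $\W(F)$ by the Arason-Pfister theorem. Hence $F$ has level at most eight.
\end{proof}

For $n\leq5$ the complementary summand in \eqref{eq:mu} is $H^{n-4,n-2}(F)$, as in \eqref{eq:kro}.
Part (2) should be compared with \cite[Theorem 6.1.1]{DF}.
There the Borel character gives a map in the same direction whose composite with $\mu_n$ is a quadratic analogue of a factorial.

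A natural retraction commutes with residues and specializations, so it defines a map of unramified sheaves \cite[Chapter 2]{Mor}.
This gives the following consequence in every dimension.

\begin{corollary}
Let $k$ be a perfect field in which $-1$ is a sum of two squares.
For every smooth $k$-scheme $X$ and all $p,n$, the map
$H^p(X,\KMW_n)\to H^p(X,\mathbf{GW}^n_n)$ is split injective.
\end{corollary}

\section{The hermitian $K$-groups of Dedekind schemes}\label{sec:dedekind}

Let $\mathcal D$ be a connected Dedekind scheme with function field $F$, and choose a uniformizer at each point $x$ of codimension one.
Consider the Gersten complex
\[
\mathcal G_s=\Bigl[\pi_s\KQ(F)\xrightarrow{\partial}\bigoplus_x\pi_s\KQ(k(x))\Bigr],
\]
placed in degrees $0$ and $1$. Localization gives exact sequences
\begin{equation}\label{eq:gersten}
0\to H^1(\mathcal G_{s+1})\to\pi_s\KQ(\mathcal D)\to H^0(\mathcal G_s)\to0 .
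\end{equation}

\begin{theorem}\label{thm:dedekind}
Let $\mathcal D$ be as above, with arbitrary residue characteristics.
\begin{enumerate}
\item If $s\not\equiv0\bmod4$, or if $F$ is not exceptional, then
$\mathcal G_s$ is the direct sum over $q$ of the complexes $[G^q_s(F)\to\bigoplus_xG^q_s(k(x))]$.
\item If no $k(x)$ is exceptional, then for every $s$ the groups $\Fil^q$ form subcomplexes of $\mathcal G_s$,
and $\gr^qH^i(\mathcal G_s)\cong H^i(\gr^q\mathcal G_s)$ for $i=0,1$.
\item Let $2$ be invertible on $\mathcal D$, and suppose that $s\not\equiv0\bmod4$ or that no $k(x)$ is exceptional.
Then $\pi_s\kq(\mathcal D)\to\pi_s\B(\mathcal D)$ is surjective.
The only differentials in \eqref{eq:ss} that can be nonzero on the stem $s$ are the first differentials
and the second differentials from $\vs_{4q}\KQ$ to $\vs_{4q+2}\KQ$.
\end{enumerate}
In particular, if $2$ is invertible and no $k(x)$ is exceptional, then \eqref{eq:ss} collapses at its third page.
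\end{theorem}

\begin{proof}
The residue fields of a non-exceptional field are not exceptional, so (1) follows from Theorem~\ref{thm:main}.

For (2) we may localize at $2$ and assume that $s\equiv0\bmod4$ and that $F$ is exceptional.
Put $G^q_s(F)=\alpha^qG_{s-4q}(F)$.
By Proposition~\ref{prop:local}, $\Fil^q$ is the sum of the groups $G^{q'}_s(F)$ with $q'\geq q$, though the sum need not be direct.
We claim that $\partial_xG^q_s(F)\subset G^q_s(k(x))$.
If $\Char k(x)\neq2$, this is naturality.
If $\Char k(x)=2$, we check the conditions in \eqref{eq:char2}.
The condition on $\ch$ is part of Proposition~\ref{prop:local}.
For $s\neq4q$ and $y\in G^q_s(F)$, the class $\omega(y)$ vanishes over $F(\sqrt{-1})$, so it lies in $2\W(F)$.
Its residue is zero because $2\W(k(x))=0$.

The claim shows that $\Fil^q$ is a subcomplex.
Lift a class in $H^0(\gr^q\mathcal G_s)$ to $y\in G^q_s(F)$.
Then $\partial_xy\in G^q_s(k(x))\cap\Fil^{q+1}=0$ for all $x$.
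So $H^0(\Fil^q\mathcal G_s)\to H^0(\gr^q\mathcal G_s)$ is surjective for all $q$, which proves (2).

If $2$ is invertible, then $\kq$ and $\B$ are pure.
By \eqref{eq:gr} they have sequences \eqref{eq:gersten} with complexes $\Fil^0\mathcal G_*$ and $\gr^0\mathcal G_*$.
The map between these complexes is always surjective on $H^1$.
In stem $s$ it is surjective on $H^0$ by (1) or (2).
So $\pi_s\kq(\mathcal D)\to\pi_s\B(\mathcal D)$ is surjective.
By periodicity, every class in $\pi_s(\vf_{4q}\KQ/\vf_{4q+4}\KQ)$ lifts to $\vf_{4q}\KQ$.
Hence no differential on the stem $s$ leads from one period into a later one.
Since $\vs_{4q+3}\KQ=0$, only the listed differentials remain.
\end{proof}

The hypothesis in (2) holds for $\Z$ and for every Dedekind domain whose residue fields at nonzero primes have positive characteristic.
The restriction to dimension one is necessary.

\begin{example}
The surjectivity in (3) fails for $\mathbb P^2_\Q$ in stem $3$.
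We have $\Sigma^\infty\mathbb P^2\simeq\Sigma^{2,1}\unit/\eta$.
So $\pi_\star\kq(\mathbb P^2_\Q)$ contains $\pi_\star\Sigma^{-4,-2}\kgl(\Q)$ as a summand, on which $\alpha$ acts as $\beta^4$.
The nonzero class $\{-1\}^4\in K^{\mathsf M}_4(\Q)$ lies in stem $-2$ of this summand.
It is killed by $\beta^4$, since it vanishes in $K_4(\Q)$.
It is therefore the boundary of a class in $\pi_3\B(\mathbb P^2_\Q)$.
\end{example}

\begin{remark}\label{rem:char2}
Part (3) assumes that $2$ is invertible because it uses (K2) and the purity of $\kq$.
The slice formula in \cite[Theorem 4.1]{KRO} is stated without this assumption,
but we have not used it in residue characteristic $2$.
By Lemma~\ref{lem:charp}(2), the spectrum $\KQ_{\FF_2}$ of \cite{CHN} is $(4,2)$-periodic,
so $\vs_3\KQ_{\FF_2}\simeq\Sigma^{4,2}\vs_1\KQ_{\FF_2}$.
That formula, in which $\vs_3\KQ$ is zero and $\vs_1\KQ$ is not, therefore needs modification there.
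The corresponding periodicity of Witt theory is recorded in \cite[Proposition 4.7]{Ron}.
\end{remark}

\end{document}
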